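\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\Proof{\noindent{\em Proof:\hspace{2mm}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Bianchi identity characterises the curvature\\ of generic spacetimes of dimension five or more}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Parrado and Mart\'{\i}n-Garc\'{\i}a found the algebraic symmetries of the curvature spinors of a 5-dimensional spacetime and the differential identity which they obey. We prove the converse. On a generic spacetime, any spinor fields with these properties are the curvature spinors, up to a constant factor and an additive constant in the scalar part. The tensor form of this result holds in every dimension $N\geq5$ and every signature, and it is false for $N=4$. As an application we reduce the 5-dimensional Newman-Penrose formalism. For generic curvature, the Ricci equations follow from the commutation relations, the Bianchi equations and two numerical conditions at one point, and the Bianchi equations determine all fifty spin coefficients.
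\end{abstract}

\section{Introduction}
Much of the work on exact solutions in more than four dimensions relies on frame formalisms modelled on that of Newman and Penrose \cite{NP}. Tensor versions exist in any dimension \cite{BIANCHI-N,GHP-N}. For dimension five, Garc\'{\i}a-Parrado and Mart\'{\i}n-Garc\'{\i}a \cite{GM} built a spinor calculus. They decomposed the Riemann tensor into curvature spinors $\Psi_{ABCD}$, $\Omega_{ABCD}$, $\Lambda$, obtained their symmetries and their Bianchi identity, and derived from this an extension of the Newman-Penrose formalism. Two questions remain. The properties found in \cite{GM} are necessary for a set of spinor fields to be the curvature, but are they sufficient? And how much of the very large system of Newman-Penrose equations is really needed?

Both questions have a history in four dimensions. Rendall \cite{RENDALL} and Edgar \cite{EDGAR90} studied which identities single out the curvature tensor, and the Ricci and Bianchi identities were found to be insufficient in general \cite{RENDALL}. The identities which relate the Newman-Penrose equations to one another were worked out by Papapetrou and Edgar (see \cite{EDGAR80}). Nerozzi \cite{NEROZZI} used the Bianchi equations to fix part of the spin coefficients. In higher dimensions, Khavkine and Matejov \cite{KM} recently recovered the curvature of the Kerr-NUT-(A)dS metrics, within a restricted class of Riemann-like tensors, from an integrability condition and the Bianchi identity. We know of no earlier result in which the Bianchi identity alone characterises the curvature among all tensor fields with its symmetries.

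We prove such a result. Call $K_{abcd}$ a {\em Bianchi field} if it has the symmetries of the Riemann tensor $R_{abcd}$ and $\nabla_{[e}K_{ab]cd}=0$. It need not be constructed from the metric in any way. The obvious examples are
\begin{equation}
K=aR+bI\;,\qquad I_{abcd}\equiv g_{ac}g_{bd}-g_{ad}g_{bc}\;,\qquad a,b\ \mbox{constant}.
\label{eq:trivial}
\end{equation}
Our results are the following.
\begin{itemize}
\item For a generic metric in dimension $N\geq5$, and also for a generic Einstein metric, every Bianchi field is of the form (\ref{eq:trivial}). Conversely, if a metric carries a generic Bianchi field $K$, then $R$ is a constant combination of $K$ and $I$. Genericity is an explicit rank condition on the tensor and its first derivative at a point. For $N\geq6$ a condition on the tensor alone is enough.
\item For generic curvature and $N\geq5$, the Ricci equations of the Newman-Penrose formalism can be replaced by two conditions at one point, and the spin coefficients can be eliminated.
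\item Five is the lowest dimension in which this happens. A generic analytic metric in dimension four has an infinite-dimensional space of local Bianchi fields.
\end{itemize}
Our starting point is an integrability condition of the kind found by Buchdahl \cite{BUCHDAHL} for fields of higher spin. In dimension five this condition always has at least three more solutions than (\ref{eq:trivial}) accounts for, and the main difficulty is to remove them.

The paper is organised as follows. Section \ref{sec:fields} defines the rank condition and shows that it implies the characterisation. Section \ref{sec:generic} proves that the condition holds generically. The Newman-Penrose formalism is treated in section \ref{sec:np} and dimension four in section \ref{sec:four}. Section \ref{sec:conclusions} discusses the limits of the results.

\section{Bianchi fields on a spacetime}
\label{sec:fields}
Let $(\mathcal M,g)$ be a smooth pseudo-Riemannian manifold of dimension $N$ with Levi-Civita connection $\nabla$. By a {\em curvature tensor} we mean any tensor with $K_{abcd}=-K_{bacd}=K_{cdab}$ and $K_{a[bcd]}=0$. A family $K_\bullet=(K_1,\dots,K_N)$ of curvature tensors, labelled by a covector index, has components $K_{m;abcd}$. We put
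$$
\mathcal B(K_\bullet)_{mpq;ab}\equiv K_{m;pqab}+K_{p;qmab}+K_{q;mpab}.
$$
Thus $K$ is a Bianchi field when $\mathcal B(\nabla K)=0$.

\subsection{Spinor form in dimension five}
We use the notation of \cite{GM} for a 5-dimensional spacetime. Curvature tensors correspond bijectively to triples $(\hat\Psi_{ABCD},\hat\Omega_{ABCD},\hat\Lambda)$, where $\hat\Psi$ is totally symmetric, $\hat\Omega$ is trace-free with the Riemann symmetries, and the usual reality conditions hold. The correspondence is
\begin{gather*}
K_{abcd}=-\tfrac12G_{ab}{}^{AB}G_{cd}{}^{CD}\hat X_{ABCD},\\
\hat X_{ABCD}=\hat\Psi_{ABCD}+\hat\Omega_{ACBD}+\hat\Omega_{ADBC}
+\hat\Lambda(\epsilon_{AD}\epsilon_{BC}+\epsilon_{AC}\epsilon_{BD}).
\end{gather*}
The translation of the Bianchi identity in \cite{GM} is algebraic in the derivative, so it applies to any such field. It shows that $K$ is a Bianchi field if and only if
\begin{equation}
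\nabla_{(A}{}^{E}\hat X_{B)ECD}=0.
\label{eq:spinor-bianchi}
\end{equation}
When $K$ is trace-free this is the massless spin-2 equation $\nabla_A{}^E\hat\Psi_{EBCD}=0$. The fields (\ref{eq:trivial}) are those with
\begin{equation}
\hat\Psi_{ABCD}=a\Psi_{ABCD}\;,\quad\hat\Omega_{ABCD}=a\Omega_{ABCD}\;,\quad
\hat\Lambda=a\Lambda-b.
\label{eq:trivial-spinor}
\end{equation}
We give the proofs in tensor form, so that they cover all dimensions at once.

\subsection{The integrability condition}
Regard a curvature tensor as a matrix of 2-forms $K^{ab}=\frac12K^{ab}{}_{cd}\,e^c\wedge e^d$, and define the matrix of 4-forms
$$
[T,K]^{ab}\equiv T^{a}{}_{c}\wedge K^{cb}-K^{a}{}_{c}\wedge T^{cb}.
$$
This bracket is bilinear, antisymmetric and equivariant under the orthogonal group. The cyclic identity reads $T^a{}_c\wedge e^c=0$, and hence $[T,I]=0$ for all $T$.

\begin{prop}
Every Bianchi field $K$ satisfies
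\begin{equation}
[R,K]=0\;,\qquad[\nabla_mR,K]+[R,\nabla_mK]=0.
\label{eq:integrability}
\end{equation}
\end{prop}

\Proof The Bianchi identity says that the exterior covariant derivative $d^\nabla K^{ab}$ vanishes. By the Ricci identity $d^\nabla d^\nabla K=\pm[R,K]$, the sign depending on conventions. This gives the first equation, and the second is its derivative. \qed

\begin{definition}
A {\em Bianchi pair} $(K,K_\bullet)$ at a point is a curvature tensor together with a family such that $\mathcal B(K_\bullet)=0$. The pair is {\em regular} if the solutions $(T,T_\bullet)$ of the linear system
\begin{equation}
[T,K]=0\;,\qquad[T_m,K]+[T,K_m]=0\;,\qquad\mathcal B(T_\bullet)=0
\label{eq:system}
\end{equation}
form a space of dimension at most two. A Bianchi field is regular at $p$ if $(K,\nabla K)|_p$ is regular.
\end{definition}

In dimension five the system has $300$ unknowns, and regularity means that its rank is $298$. The pairs $(K,K_\bullet)$ and $(I,0)$ always solve (\ref{eq:system}). If $K$ is a multiple of $I$, so does every Bianchi pair $(0,T_\bullet)$. Hence for a regular pair $K$ and $I$ are linearly independent, and the solutions are exactly the combinations of $(K,K_\bullet)$ and $(I,0)$. Adding a multiple of $I$ to $K$ does not affect regularity.

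\begin{theorem}
Let $K$ be a Bianchi field defined near a point $p$.
\begin{enumerate}
\item[(i)] If $R$ is regular at $p$, then $K=aR+bI$ near $p$, with $a,b$ constant.
\item[(ii)] If $K$ is regular at $p$, then $R=aK+bI$ near $p$, with $a,b$ constant.
\end{enumerate}
\label{theorem:rigidity}
\end{theorem}

\Proof Regularity is a lower bound on a rank, so it persists in a neighbourhood of $p$. In case (ii), equations (\ref{eq:integrability}) and the Bianchi identity of $R$ show that $(R,\nabla R)$ solves (\ref{eq:system}) at each point of this neighbourhood. Therefore $R=aK+bI$ and $\nabla R=a\nabla K$ for some functions $a,b$. These are smooth, because $K$ and $I$ are independent. Differentiating the first relation and comparing with the second gives $da\otimes K+db\otimes I=0$, so $da=db=0$. Case (i) follows by exchanging $R$ and $K$, which leaves (\ref{eq:integrability}) unchanged. \qed

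\begin{remark}\em
The cyclic identity gives $[T,K]^{ab}\wedge e_b=0$. For $N=5$ these are five independent conditions on the 50-dimensional space in which the bracket takes its values. So $[T,K]=0$ amounts to at most 45 equations for 50 unknowns, and it has at least five independent solutions for every $K$. The derivative terms in (\ref{eq:system}) are therefore essential in this dimension.
\label{remark:five}
\end{remark}

\section{The existence of regular pairs}
\label{sec:generic}
We now show that the hypothesis of theorem \ref{theorem:rigidity} holds generically. A subset of a vector space is called {\em Zariski open} if it is the complement of the common zeros of some polynomials. Such a set, if non-empty, is open and dense, and its complement has measure zero. All the conditions considered below are lower bounds on ranks, so they define Zariski open sets. A real vector space is Zariski dense in its complexification. It is thus enough to exhibit one complex example, and the signature plays no role.

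We work in a complex orthonormal basis. In the component formulae of this section, {\em distinct letters denote distinct values of the indices and there is no summation convention}.

\subsection{Diagonal curvature tensors}
The components of a curvature tensor are of three kinds: {\em diagonal} ones $T_{ijij}$, {\em three-index} ones $T_{aiaj}$ and {\em four-index} ones $T_{ijkl}$. A tensor is called diagonal, or four-index, if it has components of that kind only. Four-index tensors are trace-free. A diagonal tensor $D$ is given by a symmetric array $\rho_{ij}=D_{ijij}$, $i\neq j$, and it is trace-free when every row of the array has sum zero. The array of $I$ is $\rho_{ij}=1$. We write
$$
\rho_a^{ij}\equiv\rho_{aj}-\rho_{ai}\;,\qquad
\rho_b(ij|kl)\equiv\rho_{bi}+\rho_{bj}-\rho_{bk}-\rho_{bl}.
$$

\begin{lemma}
For $N\geq5$ there is a trace-free diagonal tensor $W$ whose array $w$ satisfies, for all choices of the indices,
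\begin{align}
w_a^{ij}&\neq0,\label{eq:G1}\\
w_b(ij|kl)&\neq0,\label{eq:G2}\\
w_a^{ij}w_b^{jk}-w_b^{ij}w_a^{jk}&\neq0,\label{eq:G3}\\
w_b^{am}w_c^{bm}w_a^{cm}+w_a^{bm}w_b^{cm}w_c^{am}&\neq0.\label{eq:G4}
\end{align}
\end{lemma}

\Proof It suffices to show that none of these finitely many polynomials vanishes identically on the arrays with zero row sums. By permutation symmetry one choice of indices in each line is enough. Take $w_{ij}=1$ on the sides of the pentagon $12345$, $w_{ij}=-1$ on its diagonals, and all other entries zero. The row sums vanish, $w_1^{23}=-2$ and $w_5(14|23)=4$. The third polynomial equals $4$ for $(a,b,i,j,k)=(4,5,1,2,3)$, and the fourth equals $8$ for $(a,b,c,m)=(1,2,3,4)$. \qed

We fix such a $W$ from now on. The next lemma is close in spirit to the theorem of Derdzi\'nski and Shen \cite{DS} on Codazzi tensors.

\begin{lemma}
Suppose that $[T,W]=\sum_r[Y_r,D_r]$, where the $Y_r$ are four-index and the $D_r$ are diagonal with arrays $\rho_r$. Then $T$ has no three-index components, and
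\begin{equation}
w_b(ij|kl)\,T_{ijkl}=\sum_r(\rho_r)_b(ij|kl)\,(Y_r)_{ijkl}.
\label{eq:four-index}
\end{equation}
Moreover, $[T,W]=0$ if and only if $T$ is diagonal.
\label{lemma:bracket}
\end{lemma}

\Proof Let $D$ be diagonal, so that $D^{ab}=\rho_{ab}\,e^a\wedge e^b$. For any $T$ we have
$$
[T,D]^{ab}=S^{ab}\wedge e^b-S^{ba}\wedge e^a\;,\qquad
S^{ab}\equiv\sum_{c\neq a,b}\rho_{bc}\,T^{ac}\wedge e^c.
$$
Up to symmetries, the only components which can be non-zero are
\begin{align}
[T,D]^{ab}_{aijb}&=\rho_b^{ij}\,T_{aiaj}+\rho_a^{ij}\,T_{bibj},\label{eq:F1}\\
[T,D]^{ab}_{ijkb}&=\rho_{bi}T_{aijk}+\rho_{bj}T_{ajki}+\rho_{bk}T_{akij}.\label{eq:F2}
\end{align}
In particular, diagonal tensors have zero bracket with one another.

The components (\ref{eq:F1}) of each $[Y_r,D_r]$ vanish. Fix $i,j$ and put $t_a=T_{aiaj}/w_a^{ij}$, using (\ref{eq:G1}). Then (\ref{eq:F1}) gives $t_a+t_b=0$ whenever $a\neq b$. There are $N-2\geq3$ values of $a$, so all the $t_a$ vanish.

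For the four-index components, relabel so that $(i,j,k,l)=(1,2,3,4)$. Put $x=T_{1234}$, $y=T_{1342}$, $z=T_{1423}$ and $v_s=\rho_{bs}$. Equation (\ref{eq:F2}) gives
\begin{align*}
[T,D]^{1b}_{234b}&=v_2x+v_3y+v_4z,&[T,D]^{2b}_{143b}&=v_1x+v_4y+v_3z,\\
[T,D]^{3b}_{412b}&=v_4x+v_1y+v_2z,&[T,D]^{4b}_{321b}&=v_3x+v_2y+v_1z.
\end{align*}
Since $x+y+z=0$, the sum of the first two minus the sum of the last two is $2\rho_b(12|34)\,x$. Taking this combination of components on both sides of the hypothesis yields (\ref{eq:four-index}). The last assertion follows from (\ref{eq:G2}). \qed

We shall also need a standard fact about matrix pencils.

\begin{lemma}
Let $M_0,M_1$ be linear maps between two finite-dimensional spaces, and let
$\mathcal S=\{v\in\ker M_0:\ M_1v\in\operatorname{im}M_0\}$. Then $\dim\ker(M_0+\varepsilon M_1)\leq\dim\mathcal S$ for all small $\varepsilon\neq0$.
\label{lemma:pencil}
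\end{lemma}

\Proof Choose bases in which $M_0$ consists of an identity block and zeros. The Schur complement of this block in $M_0+\varepsilon M_1$ is $\varepsilon(P+O(\varepsilon))$, where $P:\ker M_0\to\operatorname{coker}M_0$ is induced by $M_1$. The kernel of $P$ is $\mathcal S$, and a small perturbation cannot lower the rank of $P$. \qed

\subsection{A family of Bianchi pairs}
We sort the equations $\mathcal B(T_\bullet)_{mpq;ab}=0$ according to whether $\{a,b\}$ shares two, one or no indices with $\{m,p,q\}$. They become
\begin{align}
T_{m;abab}&=T_{a;babm}+T_{b;abam},\label{eq:B1}\\
T_{a;ajki}&=T_{k;aiaj}-T_{i;akaj},\label{eq:B2}\\
0&=T_{m;pqab}+T_{p;qmab}+T_{q;mpab}.\label{eq:B3}
\end{align}
Let $J^{ij}$ be the infinitesimal rotation $e_i\mapsto e_j$, $e_j\mapsto-e_i$. It acts on a tensor by being applied to each argument in turn. If $D$ is diagonal, the only components of $J^{ij}D$ are
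\begin{equation}
(J^{ij}D)_{aiaj}=\rho_a^{ij}.
\label{eq:rotation}
\end{equation}
For each $a$, let $Y_a(D)$ be the four-index tensor with
\begin{equation}
Y_a(D)_{ajki}=\rho_a^{ij}\;,\quad Y_a(D)_{aijk}=-\rho_a^{ij}\;,\quad Y_a(D)_{akij}=0
\qquad(i<j<k),
\label{eq:Y}
\end{equation}
and whose components not involving the index $a$ vanish. Define
$$
D_m\equiv\sum_{i<j<m}J^{ij}D+Y_m(D).
$$
Then $\mathcal B(D_\bullet)=0$. Indeed every term in (\ref{eq:B1}) and (\ref{eq:B3}) is zero. For $i<j<k$ we have $D_{k;aiaj}=\rho_a^{ij}$ and $D_{i;ajak}=D_{j;aiak}=0$, so the three cases of (\ref{eq:B2}) are the three equations (\ref{eq:Y}). In particular $W$ gives a family $W_\bullet$, and each $W_m$ is trace-free.

\begin{lemma}
Let $U$ be four-index, and let $D$ and $\Delta_m$ be diagonal with arrays $\rho$ and $\delta_m$. Suppose that $\mathcal B(T_\bullet)=0$ and
$[T_m,W]=[W_m,D]+[U,\Delta_m]$ for all $m$. Then
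\begin{equation}
w_b(ap|qr)\,Y_a(D)_{apqr}=\rho_b(ap|qr)\,Y_a(W)_{apqr}+(\delta_a)_b(ap|qr)\,U_{apqr}.
\label{eq:key}
\end{equation}
\label{lemma:key}
\end{lemma}

\Proof Applying $J^{ij}$ to $[D,W]=0$ gives $[J^{ij}D,W]=[J^{ij}W,D]$. So the tensor $Z_m=T_m-\sum_{i<j<m}J^{ij}D$ satisfies
$$
[Z_m,W]=[Y_m(W),D]+[U,\Delta_m].
$$
By lemma \ref{lemma:bracket}, $Z_m$ has no three-index components. Hence $T_\bullet$ and $D_\bullet$ have the same three-index components. Both families satisfy (\ref{eq:B2}), and therefore $Z_{a;apqr}=T_{a;apqr}=Y_a(D)_{apqr}$. Now (\ref{eq:key}) is (\ref{eq:four-index}) for $Z_a$. \qed

\subsection{Genericity}
\begin{theorem}
Let $N\geq5$.
\begin{enumerate}
\item[(i)] The regular pairs form a non-empty Zariski open subset of the space of Bianchi pairs, and also of the subspace of trace-free Bianchi pairs.
\item[(ii)] If $N\geq6$, there is a Zariski open set of curvature tensors $K$, containing trace-free ones, for which every Bianchi pair $(K,K_\bullet)$ is regular.
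\end{enumerate}
\label{theorem:generic}
\end{theorem}

\Proof For a diagonal tensor with array $\rho$ we use the quotients
$$
\sigma_b(ij)\equiv\frac{\rho_b^{ij}}{w_b^{ij}}\;,\qquad
\lambda_b(ij|kl)\equiv\frac{\rho_b(ij|kl)}{w_b(ij|kl)}.
$$
The second depends only on $b$ and on the splitting of $\{i,j,k,l\}$ into two pairs. If all the $\sigma_b(ij)$ have a common value $\lambda$, then the symmetric array $\rho-\lambda w$ is constant along each row. It is then constant, and the tensor is a combination of $W$ and $I$.

\smallskip
(i) Let $U$ be a four-index tensor whose four-index components are all non-zero, for example $U_{ijkl}=U_{iklj}=1$, $U_{iljk}=-2$ for $i<j<k<l$. We show that the trace-free Bianchi pair $(W+\varepsilon U,W_\bullet)$ is regular for small $\varepsilon\neq0$.

For this pair the system (\ref{eq:system}) is a pencil $M_0+\varepsilon M_1$. The space $\mathcal S$ of lemma \ref{lemma:pencil} consists of the Bianchi pairs $(T,T_\bullet)$ such that, for some Bianchi pair $(T',T'_\bullet)$,
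\begin{align}
[T,W]&=0,&[T_m,W]&=[W_m,T],\label{eq:order0}\\
[T',W]&=[U,T],&[T'_m,W]&=[W_m,T']+[U,T_m].\label{eq:order1}
\end{align}
It contains $(W,W_\bullet)$, with $(T',T'_\bullet)=(U,0)$, and it contains $(I,0)$. We must show that these two pairs span it.

By (\ref{eq:order0}) and lemma \ref{lemma:bracket}, $T$ is diagonal. Call its array $\rho$. Lemma \ref{lemma:key} with $D=T$ and $\Delta_m=0$, together with (\ref{eq:Y}), gives
\begin{equation}
\lambda_b(aj|ki)=\lambda_b(ai|jk)=\sigma_a(ij)\qquad(i<j<k).
\label{eq:slopes}
\end{equation}
Fix $b$ and four other indices $q_1<q_2<q_3<q_4$. Taking $a=q_4$ and then $a=q_2$ in (\ref{eq:slopes}), we find
$$
\lambda_b(q_1q_3|q_2q_4)=\lambda_b(q_1q_4|q_2q_3)=\lambda_b(q_1q_2|q_3q_4).
$$
Let $\lambda$ be this common value. The four numbers $\rho_{bq_s}-\lambda w_{bq_s}$ have equal sums on the two halves of each splitting, so they coincide. Thus $\sigma_b=\lambda$ on all pairs taken from $q_1,\dots,q_4$. Any two pairs lie in a common set of four indices. Hence all the quotients $\sigma_b$ and $\lambda_b$ equal one number, which depends at most on $b$. Since $N\geq5$, (\ref{eq:slopes}) can be applied to any two indices $a,b$, and it shows that this number does not depend on $b$ either. So $T$ is a combination of $W$ and $I$.

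Subtracting a combination of the two known elements of $\mathcal S$, we may assume that $T=0$. Then (\ref{eq:order0}) shows that each $T_m$ is diagonal, with array $\delta_m$ say. By (\ref{eq:B1}) we have $(\delta_m)_{ab}=0$ for $a,b\neq m$, so only the entries $(\delta_a)_{ab}$ remain.

The first equation in (\ref{eq:order1}) now shows that $T'$ is diagonal. Apply lemma \ref{lemma:key} to the second one, with $D=T'$ and $\Delta_m=T_m$. Given $a$ and $b$, choose three further indices $i<j<k$ and put $(p,q,r)=(k,i,j)$ in (\ref{eq:key}). Both terms containing $Y_a$ vanish by (\ref{eq:Y}). What is left is
$$
0=(\delta_a)_b(ak|ij)\,U_{akij}=(\delta_a)_{ab}\,U_{akij}.
$$
Hence $T_\bullet=0$. We conclude that $\dim\mathcal S=2$, and lemma \ref{lemma:pencil} proves (i).

\smallskip
(ii) Consider the following two Zariski open conditions on $K$.
\begin{enumerate}
\item[(a)] The solutions of $[T,K]=0$ form a space of dimension at most two.
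\item[(b)] The family $\alpha_mK+\beta_mI$ is annihilated by $\mathcal B$ only if $\alpha=\beta=0$.
\end{enumerate}
Together they imply that every Bianchi pair $(K,K_\bullet)$ is regular. Indeed, (b) makes $K$ and $I$ independent, so by (a) a solution of (\ref{eq:system}) has $T=aK+bI$. Then $[T_m-aK_m,K]=0$, so $T_m-aK_m=\alpha_mK+\beta_mI$, and this vanishes by (b). It remains to show that each condition holds for some trace-free $K$.

Condition (b) holds for $W$. Equation (\ref{eq:B1}) gives $\alpha_mw_{ab}+\beta_m=0$ for all $a,b\neq m$, and (\ref{eq:G1}) then forces $\alpha_m=\beta_m=0$.

For (a), take $K=W+\varepsilon U$, where $U$ is now the four-index tensor with
$$
U_{ijkl}=0\;,\quad U_{iklj}=1\;,\quad U_{iljk}=-1\qquad(i<j<k<l).
$$
By lemmas \ref{lemma:bracket} and \ref{lemma:pencil}, it is enough to show that a diagonal $T$ with $[T',W]=[U,T]$ for some $T'$ is a combination of $W$ and $I$. For $i<j<k<l$, equation (\ref{eq:four-index}) gives
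$$
T'_{ijkl}=0\;,\qquad T'_{iklj}=\lambda_b(ik|lj)\;,\qquad T'_{iljk}=-\lambda_b(il|jk).
$$
By the cyclic identity of $T'$, both quotients equal $\mu\equiv T'_{iklj}$, which does not depend on $b$. Adding and subtracting the relations $\rho_b(ik|lj)=\mu\,w_b(ik|lj)$ and $\rho_b(il|jk)=\mu\,w_b(il|jk)$, we obtain
\begin{equation}
\sigma_b(ij)=\sigma_b(kl)=\mu\qquad(i<j<k<l).
\label{eq:parallel}
\end{equation}
Fix $b$ and any five other indices, which we rename $1,\dots,5$ in increasing order. By (\ref{eq:parallel}), $\sigma_b$ takes a single value $\lambda$ on the pairs $12$, $34$, $35$, $45$ and $13$. These pairs connect the five indices, so $\rho_{bi}-\lambda w_{bi}$ is the same for all of them. It follows that $\sigma_b(ij)$ depends only on $b$. Since $N\geq6$, any two values of $b$ lie outside a common set $\{i,j,k,l\}$, and (\ref{eq:parallel}) shows that $\sigma_b$ is independent of $b$ too. \qed

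\subsection{Consequences for spacetimes}
Every Bianchi pair $(K,K_\bullet)$ is the value of $(R,\nabla R)$ at the origin for some metric. One takes the cubic Taylor polynomial of the metric in normal coordinates which these data prescribe. If the pair is trace-free apart from a multiple of $I$ in $K$, this 3-jet solves the Einstein equation and its first prolongation. The Einstein equation is involutive in every dimension and signature \cite[Theorem 1]{KRUGLIKOV}, so by the Cartan-K\"ahler theorem the jet extends to an analytic Einstein metric. Thus theorem \ref{theorem:generic} applies to generic metrics and also to generic Einstein metrics, with any cosmological constant.

\begin{corollary}
Let $N\geq5$. For a residual set of smooth metrics of a given signature on $\mathcal M$, in the Whitney topology, every Bianchi field on a connected open set has the form (\ref{eq:trivial}). In particular, on a generic 5-dimensional spacetime the solutions of (\ref{eq:spinor-bianchi}) are exactly the fields (\ref{eq:trivial-spinor}).
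\end{corollary}

\Proof Take a countable base of open sets of $\mathcal M$. The metrics for which $R$ is regular at some point of a given member of the base form an open set. This set is dense by theorem \ref{theorem:generic}, because the 3-jet at a point can be varied freely by a small perturbation of compact support. The 2-jets for which $R$ is a multiple of $I$ have codimension greater than $N$, so by Thom's transversality theorem a residual set of metrics avoids them.

For a metric in the intersection of all these sets, $R$ and $I$ are independent everywhere and $R$ is regular on a dense set. By theorem \ref{theorem:rigidity} and continuity, $K=aR+bI$ for smooth functions $a,b$ whose differentials vanish on a dense set. These functions are therefore constant. \qed

\begin{corollary}
Let $\hat\Psi_{ABCD}$ solve $\nabla_A{}^E\hat\Psi_{EBCD}=0$ on a 5-dimensional spacetime, and let it be regular at $p$. Then the metric is Einstein near $p$, and its Weyl spinor is $a\hat\Psi_{ABCD}$ for a constant $a$. So either the spacetime has constant curvature near $p$, or $\hat\Psi_{ABCD}$ is a constant multiple of the Weyl spinor there.
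\end{corollary}

\Proof This is theorem \ref{theorem:rigidity}(ii) for a trace-free $K$. \qed

Both alternatives occur for every regular trace-free pair. The second is given by the Einstein metrics above, and the first by the field $K+x^mK_m$ in Minkowski space.

\section{The reduction of the Newman-Penrose formalism}
\label{sec:np}
The unknowns of the formalism of \cite{GM} are a semi-null pentad $e_m$, fifty real spin coefficients and fifty real curvature scalars. We collect the spin coefficients into infinitesimal Lorentz transformations $\Gamma_m$, and the scalars into a curvature tensor $K$. There are three groups of equations.
\begin{itemize}
\item The {\em commutation relations} say that $\Gamma$ is the Levi-Civita connection of the metric defined by the pentad.
\item The {\em Ricci equations} say that $K=R$.
\item The {\em Bianchi equations} are
\begin{equation}
\mathcal B(\Gamma_\bullet K)=-\mathcal B(e_\bullet(K)),
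\label{eq:np-bianchi}
\end{equation}
where $e_m(K)$ denotes the frame derivatives of the scalars, and the sign of $\Gamma$ is chosen so that $\nabla_mK=e_m(K)+\Gamma_mK$.
\end{itemize}
The same description applies in any dimension. In the Einstein case $K$ is a trace-free tensor plus a constant multiple of $I$.

\begin{theorem}
Let $N\geq5$.
\begin{enumerate}
\item[(i)] Suppose that the commutation relations and the Bianchi equations hold, and that $K$ is regular at $p$. Choose two frame components on which $K|_p$ and $I$ are linearly independent. If the Ricci equations for these two components hold at $p$, then all the Ricci equations hold in a neighbourhood of $p$.
\item[(ii)] For $K$ in a Zariski open set which contains trace-free tensors, the map $\Gamma\mapsto\mathcal B(\Gamma_\bullet K)$ is injective. For such $K$ the Bianchi equations determine every spin coefficient. The result is linear in the frame derivatives of the curvature scalars, with coefficients rational in the scalars.
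\end{enumerate}
\label{theorem:np}
\end{theorem}

\Proof (i) The hypotheses make $K$ a Bianchi field. By theorem \ref{theorem:rigidity}, $R=aK+bI$ near $p$ with constants $a,b$. The two conditions at $p$ give $a=1$ and $b=0$.

(ii) It suffices to prove injectivity for the tensor $W$ of section \ref{sec:generic}, and we return to the index conventions used there. Write $\Gamma_m=\sum_{i<j}\Gamma_m^{ij}J^{ij}$ and put $\Gamma_m^{ji}=-\Gamma_m^{ij}$. By (\ref{eq:rotation}), the only components of $T_m=\Gamma_mW$ are $T_{m;aiaj}=\Gamma_m^{ij}w_a^{ij}$. Suppose that $\mathcal B(T_\bullet)=0$. Equation (\ref{eq:B2}) becomes
$$
\Gamma_k^{ij}w_a^{ij}=\Gamma_i^{jk}w_a^{jk}.
$$
There are at least two values of $a$, so (\ref{eq:G3}) gives $\Gamma_k^{ij}=0$. Equation (\ref{eq:B1}) becomes
$$
\Gamma_a^{am}w_b^{am}+\Gamma_b^{bm}w_a^{bm}=0.
$$
For fixed $m$, write this for the three pairs taken from $\{a,b,c\}$. The determinant of the resulting system is the polynomial in (\ref{eq:G4}), so $\Gamma_a^{am}=0$. Hence $\Gamma=0$. The last statement follows by applying Cramer's rule to (\ref{eq:np-bianchi}). \qed

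Both hypotheses of theorem \ref{theorem:np} are unchanged when a multiple of $I$ is added to $K$. So generic 5-dimensional Einstein spacetimes are described by equations for the pentad and the 35 Weyl scalars alone, namely the commutation relations and the Bianchi equations with the spin coefficients eliminated. In four dimensions part (ii) fails for every $K$, since there are at most 20 independent Bianchi equations for 24 spin coefficients.

\section{The 4-dimensional case}
\label{sec:four}
For trace-free fields it is clear that the results above have no 4-dimensional analogue. The spin-2 equation is then conformally invariant, so it cannot imply the Einstein equations. Moreover, on an Einstein spacetime the dual of the Weyl tensor is a second solution \cite{PR}. The next result, which is in the spirit of \cite{RENDALL}, shows that the characterisation fails for generic metrics as well.

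\begin{theorem}
For $N=4$ there is a non-empty Zariski open set of curvature tensors with the following property. If $g$ is an analytic Lorentzian metric and $R|_p$ belongs to this set, then the germs of Bianchi fields at $p$ form an infinite-dimensional space.
\label{theorem:four}
\end{theorem}

\Proof Use Gaussian coordinates $(t,x^1,x^2,x^3)$ centred at $p$ and an analytic orthonormal frame with $e_0=\partial_t$, such that $e_1,e_2$ are tangent to the surfaces on which $t$ and $x^3$ are constant. Let $i,j,k,l$ run over $1,2,3$. Split $K$ into the six components $h_{ij}=K_{0i0j}$ and the fourteen components $u=(K_{ijkl},K_{0ijk})$.

We first show that for generic $R$ the six equations $[R,K]=0$ determine $h$ linearly in terms of $u$. As before, one complex example in an orthonormal basis is enough. Put $u=0$ and $h^i=\sum_jh_{ij}e^j$. Then
$$
[R,K]^{0j}=-e^0\wedge\sum_ih^i\wedge R^{ij}\;,\qquad
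[R,K]^{ij}=e^0\wedge(h^i\wedge R^{0j}-h^j\wedge R^{0i}).
$$
Let $R_{1212}$, $R_{1313}$, $R_{2323}$ be distinct, let $R_{0112}=R_{0223}=R_{0331}=1$, and let the other independent components vanish. The first three equations then force $h$ to be diagonal, and the last three give $h_{11}=h_{22}=h_{33}=0$. This proves the claim. From now on $h$ is the linear function of $u$, with analytic coefficients, defined by $[R,K]=0$.

Let $E=\mathcal B(\nabla K)$. The equations
\begin{equation}
E_{0ij;0k}=0\;,\qquad E_{0ij;kl}+E_{0kl;ij}=0
\label{eq:evolution}
\end{equation}
are eight and six in number. They give $\partial_tu$ linearly in terms of $u$ and its first spatial derivatives. By the Cauchy-Kovalevskaya theorem they have a solution for any analytic data at $t=0$.

For such a solution, the identity $E_{[abc;d]e}=0$ expresses all the remaining components of $E$ linearly through the six quantities $c_{ab}=E_{123;ab}$. Since $d^\nabla d^\nabla K=\pm[R,K]=0$, these obey a linear homogeneous first-order system which is solved for $\partial_tc_{ab}$. They therefore vanish near $p$ if they vanish at $t=0$.

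At $t=0$, the equations $c_{ab}=0$ are solved for the $x^3$-derivatives of the six components $K_{12ab}$. We may prescribe the other eight components of $u$ as arbitrary analytic functions of $(x^1,x^2,x^3)$ and apply the Cauchy-Kovalevskaya theorem once more. Each such choice leads to a Bianchi field. \qed

\section{Conclusions}
\label{sec:conclusions}
We have shown that the algebraic and differential properties obtained in \cite{GM} characterise the curvature spinors of a generic 5-dimensional spacetime, up to the two constants in (\ref{eq:trivial-spinor}). The same is true of the Riemann tensor in all higher dimensions, and it is false in dimension four. As a consequence, the 5-dimensional Newman-Penrose system for generic curvature needs neither its Ricci equations, beyond two conditions at a point, nor the spin coefficients as independent unknowns.

Some genericity hypothesis is unavoidable. In flat space, for instance, the linearised curvature of any symmetric tensor field is a Bianchi field. We have not classified the pairs which fail to be regular. Exact solutions with special curvature or many symmetries may be among them, and for such a solution the rank conditions have to be checked before theorem \ref{theorem:np} is used. We also leave open whether, for $N=5$, a hypothesis on the undifferentiated curvature is enough for theorem \ref{theorem:rigidity}, as it is for $N\geq6$. By remark \ref{remark:five}, this cannot follow from the algebraic integrability condition alone.

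\end{document}
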